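\documentclass[10pt]{amsart}

\usepackage{amsmath,amssymb,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\hypersetup{colorlinks=true, linkcolor=blue, citecolor=magenta, urlcolor=blue}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{maintheorem}{Main Theorem}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\nn}{\mathbb{N}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\gp}{\mathcal{G}}
\newcommand{\cont}{\mathfrak{c}}
\DeclareMathOperator{\supp}{supp}

\keywords{Positive semiring, Krull monoid, transfer Krull monoid, half-factoriality, transfer homomorphism, realization theorem}

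\begin{document}

\title[Additive and multiplicative factorizations in positive semirings]{On the independence of additive and multiplicative factorizations in positive semirings}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Bilakanti, Gotti, Kandasamy, and Polo recently proved that a subsemiring of the nonnegative real numbers with Krull additive and multiplicative monoids must be $\mathbb{N}_0$. They asked whether it suffices for the multiplicative monoid to be transfer Krull. We show that it does not, and that even additive factoriality leaves multiplicative factorization lengths unrestricted: every nontrivial reduced monoid of cardinality at most the continuum is a transfer image of the multiplicative monoid of such a semiring with free additive monoid. More generally, the additive and the multiplicative arithmetic can be prescribed independently. We also prove that the question has an affirmative answer for finitely generated semirings.
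\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

In~\cite{BCG21}, Baeth, Chapman, and Gotti began to compare the two factorization structures of a \emph{positive semiring} $S$, that is, a subsemiring of $\rr_{\ge 0}$ containing $1$. The distributive law ties the additive monoid $(S,+)$ to the multiplicative monoid $S^\bullet\coloneqq S\setminus\{0\}$, and they conjectured that the two cannot both be factorial unless $S=\nn_0$. After partial results in~\cite{GGHL26,BGK26}, this was proved by Graia~\cite{oG26}. The same conclusion was then reached with factoriality replaced by length-factoriality, by Gotti, Graia, and Panse~\cite{GGP26}, and by the Krull property, by Bilakanti, Gotti, Kandasamy, and Polo~\cite{BGKP26}.

These theorems suggest that a well-behaved addition forces a badly behaved multiplication, and familiar examples such as $\nn_0[x]$ and $\nn_0[\sqrt2]$ agree~\cite{CCMS09,CF19}. There are semidomains other than $\nn_0$ in which both monoids are half-factorial~\cite{GPR24}, including positive ones~\cite[Theorem~5.5]{GGHL26}, but the additive monoids of the latter are not Krull~\cite[Proposition~6.2]{BGKP26}. Since the class of transfer Krull monoids contains all Krull monoids and all half-factorial monoids, the following question is a natural test of the principle.

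\begin{question}[{\cite[Question~6.6]{BGKP26}}]\label{ques:mixed}
    Is $\nn_0$ the only positive semiring with a Krull additive monoid and a transfer Krull multiplicative monoid?
\end{question}

Our main result shows that the principle fails for everything that transfer homomorphisms preserve. This includes atomicity, sets of lengths, and elasticity. Let $\cont$ be the cardinality of $\rr$, and call an additive monoid $A$ \emph{positively graded} if there is a homomorphism $A\to\nn_0$ that vanishes only at $0$. Reduced Krull monoids and numerical monoids are examples.

\begin{maintheorem}
    Let $M$ be a nontrivial reduced monoid with $|M|\le\cont$. For each of the following conditions, there is a positive semiring $S$ that satisfies the condition and admits a transfer homomorphism $S^\bullet\to M$.
    \begin{enumerate}
        \item[(1)] $(S,+)$ is free.
        \item[(2)] $(S,+)$ is a Krull monoid whose class group is a given abelian group $G$ with $|G|\le\cont$, and each class contains infinitely many prime divisors.
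        \item[(3)] $(S,+)$ has a transfer homomorphism onto $(\Sigma,+)$, where $\Sigma$ is a given positive semiring.
        \item[(4)] $(S,+)$ has a transfer homomorphism onto $\nn_0\times A$, where $A$ is a given positively graded monoid with $|A|\le\cont$.
    \end{enumerate}
    If the given objects are countable, then $S$ can be chosen countable.
\end{maintheorem}

Taking $M=(\nn_0,+)$ in part~(1) gives a positive semiring $S\ne\nn_0$ that is additively factorial and multiplicatively half-factorial. So the answer to Question~\ref{ques:mixed} is negative. Part~(3) says that any additive arithmetic occurring in a positive semiring occurs together with every $M$. Our semirings are not finitely generated, and the second result of this paper shows that this cannot be avoided.

\begin{theorem}\label{thm:fg}
    Let $S$ be a positive semiring that is finitely generated as a semiring. If $(S,+)$ is Krull and $S^\bullet$ is transfer Krull, then $S=\nn_0$.
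\end{theorem}

Here the additive monoid may have infinite rank. The special case of Theorem~\ref{thm:fg} in which $S\cong\nn_0[x]$ is~\cite[Remark~5.4]{CF19}.

We prove the Main Theorem in Section~\ref{sec:construction}. To make an element $a$ reducible, we adjoin $t$ and $a/t$ for a transcendental number $t$. This device comes from the theory of integral domains, where it was used by Roitman~\cite{Ro93}; see also the embedding theorem of Coykendall and Mammenga~\cite{CM11}, which realizes atomic monoids inside domains. What makes it useful here is that it preserves additive freeness, and that leading terms let us extend a homomorphism into an arbitrary monoid $M$. Adjoining $t$ and $a-t$ plays the same role for addition.

In Section~\ref{sec:concentration}, we turn to finitely generated positive semirings with Krull additive monoid. We show that if the divisor vector of an element is nearly proportional to that of $1$, then the element has few multiplicative factors. In Section~\ref{sec:fg}, we deduce Theorem~\ref{thm:fg} by applying this to elements of the form $g(x)(N+x)^k$, where $g$ has a negative coefficient. Elements of this shape have been used to study elasticity in~\cite{CCMS09,GP23}, and one of our choices of $g$ is modeled on the polynomial of Kainrath that appears in~\cite[Example~5.2]{CF19} and~\cite{BGKP26}.

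Finally, in Section~\ref{sec:hypotheses}, we determine which pairs of properties among factorial, Krull, half-factorial, and transfer Krull force $S=\nn_0$. We also show that the additive monoid, unlike the multiplicative one, cannot have arbitrary arithmetic.

\section{Background}
\label{sec:background}

We write $\nn=\{1,2,\dots\}$ and $\nn_0=\nn\cup\{0\}$. All monoids are commutative and cancellative. For a monoid $H$, we let $H^\times$ be its group of units and $\gp(H)$ its Grothendieck group, and we call $H$ \emph{reduced} if $H^\times$ is trivial. Our general references are~\cite{GHK06,GZ20}.

\subsection{Krull monoids and transfer homomorphisms}

Let $\nn_0^{(P)}$ be the monoid of finitely supported vectors over $\nn_0$ indexed by a set $P$, ordered coordinatewise. A monoid $H$ is \emph{Krull} if there is a homomorphism $\partial\colon H\to\nn_0^{(P)}$ such that $a$ divides $b$ whenever $\partial(a)\le\partial(b)$. If, moreover, each vector in $\nn_0^{(P)}$ is the coordinatewise minimum of finitely many vectors in $\partial(H)$, then $\partial$ is a \emph{divisor theory}. In that case the elements of $P$ are the \emph{prime divisors} of $H$, and $\zz^{(P)}/\gp(\partial(H))$ is its \emph{class group}.

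A homomorphism $\theta\colon H\to M$ into a reduced monoid is a \emph{transfer homomorphism} if
\begin{enumerate}
    \item[(T1)] $\theta$ is surjective and $\theta^{-1}(1)=H^\times$, and
    \item[(T2)] each equality $\theta(a)=mm'$ in $M$ lifts to an equality $a=bb'$ in $H$ with $\theta(b)=m$ and $\theta(b')=m'$.
\end{enumerate}
Then $H$ is atomic if and only if $M$ is, and in that case $a$ and $\theta(a)$ have the same set of factorization lengths~\cite[Proposition~3.2.3]{GHK06}. An atomic monoid is \emph{half-factorial} if all its sets of lengths are singletons, and its \emph{elasticity} is the supremum of the ratios of two lengths of the same nonunit. A monoid is \emph{transfer Krull} if it has a transfer homomorphism onto a reduced Krull monoid.

We will use the transfer Krull property only through the next lemma. Its first part is a variant of~\cite[Lemma~6.4]{BGKP26}, and its second part reflects the finiteness of $\omega$-primality in Krull monoids.

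\begin{lemma}\label{lem:transfer}
    Let $H$ be a transfer Krull monoid.
    \begin{enumerate}
        \item[(1)] If $b,c\in H$, $c$ is a nonunit, and $b^2\in c^{2k}H$ with $k\in\nn$, then $b$ is a product of $k$ nonunits.
        \item[(2)] For each $a\in H$, there is $\omega\in\nn_0$ with the following property. If $b,c\in H$, $c$ is a nonunit, and $ab\in c^kH$ with $k>\omega$, then $b$ is a product of $k-\omega$ nonunits.
    \end{enumerate}
\end{lemma}

\begin{proof}
    Let $\theta$ be a transfer homomorphism onto a reduced Krull monoid, let $\partial$ be as in the definition of a Krull monoid, and set $v\coloneqq\partial\circ\theta$. If $c$ is a nonunit and $jv(c)\le v(b)$ with $j\in\nn$, then $\theta(c)^j$ divides $\theta(b)$, so $b$ is a product of $j$ nonunits by~(T1) and~(T2). In~(1), we have $kv(c)\le v(b)$. In~(2), choose $\omega$ at least as large as every coordinate of $v(a)$. Then $kv(c)\le v(a)+v(b)$ gives $(k-\omega)v(c)\le v(b)$.
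\end{proof}

\subsection{Additive coordinates}
\label{subsec:coordinates}

Let $S$ be a positive semiring with $(S,+)$ Krull, and let $R$ be the ring $S-S$. Because $(S,+)$ is reduced, there is an injective additive map $\partial=(\partial_\rho)_{\rho\in P}\colon R\to\zz^{(P)}$ with
\begin{equation}\label{eq:cone}
    S=\{r\in R:\partial(r)\ge0\}.
\end{equation}
We write $\supp r$ for the support of $\partial(r)$. For $E\subseteq P$, set
\[
    S_E\coloneqq\{s\in S:\supp s\subseteq E\}\qquad\text{and}\qquad\delta_E(r)\coloneqq\sum_{\rho\notin E}\partial_\rho(r).
\]
The additive map $\delta_E\colon R\to\zz$ is nonnegative on $S$, and its zero set in $S$ is $S_E$. We abbreviate $\delta_{\supp 1}$ to $\delta$. An element $s\in S$ is a \emph{summand} of $s'$ if $s'-s\in S$. The following facts will be used repeatedly.
\begin{enumerate}
    \item[(F1)] Every summand of an element of $S_E$ belongs to $S_E$.
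    \item[(F2)] If $r\in R$ and $nr\in S$ for some $n\in\nn$, then $r\in S$.
    \item[(F3)] If $W$ is a subgroup of $R$ of finite rank, then $W$ and the monoid $S\cap W$ are finitely generated. In particular, $S_E$ is finitely generated when $E$ is finite.
\end{enumerate}
The first two follow from~\eqref{eq:cone}. For the third, the supports of the elements of $W$ lie in one finite set, and $S\cap W$ is generated by its nonzero elements with minimal divisor vector. These are finite in number by Dickson's lemma.

\begin{lemma}\label{lem:face}
    For $s\in S$, the conditions $s\in\nn_0$, $s\in\qq$, and $\delta(s)=0$ are equivalent.
\end{lemma}

\begin{proof}
    The equality $S\cap\qq=\nn_0$ is~\cite[Lemma~2.1(2)]{BGKP26}, and $\delta$ vanishes on $\nn_0$. Suppose that $\delta(s)=0$, and set $E\coloneqq\supp1$. Choose $\rho\in E$ for which $r\coloneqq\partial_\rho(s)/\partial_\rho(1)$ is smallest, and choose $n\in\nn$ with $nr\in\zz$. Then $w\coloneqq n(s-r)$ belongs to $S_E$ and $\partial_\rho(w)=0$. There is $h\in\nn$ with $h-w\in S$, and so $w^j$ is a summand of $h^{j-1}w$ for each $j\in\nn$. Hence $w^j\in S_E$ and $\partial_\rho(w^j)=0$ for all $j\in\nn$. As $E$ is finite, $w$ is algebraic. If $w\neq0$, then some nonzero integer is an integer combination of $w,w^2,\dots$, which contradicts $\partial_\rho(1)>0$. Thus $w=0$ and $s=r\in\qq$.
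\end{proof}

\section{Prescribing both monoids}
\label{sec:construction}

In this section, we prove the Main Theorem. Fix a nontrivial reduced monoid $M$ with $|M|\le\cont$, written multiplicatively, and an element $m_0\in M\setminus\{1\}$. Fix also a commutative ring $\Lambda$, which will keep track of the additive structure.

A \emph{labeling} of a positive semiring $T$ consists of a unital ring homomorphism $\varphi$ and a monoid homomorphism $\theta$,
\[
    \varphi\colon T-T\to\Lambda,\qquad\theta\colon(T-T)\setminus\{0\}\to M,
\]
such that $\theta^{-1}(1)=\{1,-1\}$. Since $M$ is reduced, we can label $\nn_0$ by letting $\theta(-1)=1$ and $\theta(p)=m_0$ for each prime $p$. We will enlarge this labeled semiring by three operations.

\begin{lemma}\label{lem:extension}
    Let $T$ be a labeled positive semiring, and let $t>0$ be transcendental over $R\coloneqq T-T$. Take $\lambda\in\Lambda$ and $m,m'\in M\setminus\{1\}$.
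    \begin{enumerate}
        \item[(1)] The labeling extends to $T[t]$ with $\varphi(t)=\lambda$ and $\theta(t)=m$.
        \item[(2)] If $a\in T$ and $t<a$, then it extends to $T[t,a-t]$ with $\varphi(t)=\lambda$.
        \item[(3)] If $a\in T^\bullet$ and $\theta(a)=mm'$, then it extends to $T[t,a/t]$ with $\varphi(t)=1$ and $\theta(t)=m$.
    \end{enumerate}
    If $(T,+)$ is free on a set $\mathcal B$ containing $1$, then the additive monoids of the semirings in~(1) and~(3) are free on sets containing $\mathcal B\cup\{t\}$.
\end{lemma}

\begin{proof}
    In~(1) and~(2), the ring of differences is the polynomial ring $R[t]$. Extend $\varphi$ by $t\mapsto\lambda$, and set $\theta(f)\coloneqq\theta(r)m^l$ when $f$ has leading term $rt^l$. This is multiplicative because $R$ is a domain. Since $M$ is reduced, $\theta(f)=1$ only if $l=0$ and $r=\pm1$. If $(T,+)$ is free on $\mathcal B$, then $(T[t],+)$ is free on $\{\beta t^i:\beta\in\mathcal B,\ i\in\nn_0\}$.

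    For~(3), set $w_i\coloneqq t^i$ for $i\ge0$ and $w_i\coloneqq(a/t)^{-i}$ for $i<0$. Each product $w_iw_j$ equals $w_{i+j}$ times a nonnegative power of $a$, and the $w_i$ are linearly independent over $R$. Therefore
    \[
        T'\coloneqq T[t,a/t]=\bigoplus_{i\in\zz}Tw_i
        \qquad\text{and}\qquad
        T'-T'=\bigoplus_{i\in\zz}Rw_i\subseteq R[t,t^{-1}].
    \]
    In particular, if $(T,+)$ is free on $\mathcal B$, then $(T',+)$ is free on $\{\beta w_i:\beta\in\mathcal B,\ i\in\zz\}$. Extend $\varphi$ by $t\mapsto1$. For a Laurent polynomial $f=\sum_{i=k}^{l}r_it^i$ with $r_kr_l\ne0$, set
    \[
        \theta(f)\coloneqq\theta(r_l)\,m^l\,m_0^{\,l-k}\in\gp(M).
    \]
    This defines a homomorphism $R[t,t^{-1}]\setminus\{0\}\to\gp(M)$ that extends $\theta$ and sends $t$ to $m$. Now suppose that $f\in T'-T'$. If $l\ge0$, then the displayed product is a product of elements of $M$. If $l<0$, then $r_l=ra^{-l}$ for some $r\in R$, and
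    \[
        \theta(f)=\theta(r)\,(m')^{-l}\,m_0^{\,l-k}
    \]
    is again a product of elements of $M$. Since $M$ is reduced and $m,m',m_0\ne1$, the equality $\theta(f)=1$ forces $k=l=0$ and $r_0=\pm1$.
\end{proof}

\begin{prop}\label{prop:saturate}
    Let $X$ be a subset of $\Lambda$ with $1\in X$ and $|X|\le\cont$. There is a labeled positive semiring $T$, countable if $M$ and $X$ are, with the following properties.
    \begin{enumerate}
        \item[(a)] For each $\lambda\in X$ and $m\in M\setminus\{1\}$, infinitely many $t\in T^\bullet$ satisfy $\varphi(t)=\lambda$ and $\theta(t)=m$.
        \item[(b)] If $a\in T^\bullet$ and $\theta(a)=mm'$ with $m,m'\ne1$, then there is $t\in T^\bullet$ with $a/t\in T$, $\varphi(t)=1$, and $\theta(t)=m$.
        \item[(c)] $(T,+)$ is free, and the elements in~(a) can be chosen from its basis.
    \end{enumerate}
    If $X$ is closed under addition and multiplication, then the same statement holds with~(c) replaced by the following property.
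    \begin{enumerate}
        \item[(d)] $\varphi(T^\bullet)=X$, and whenever $a\in T^\bullet$ and $\varphi(a)=\lambda+\lambda'$ with $\lambda,\lambda'\in X$, there is $t\in T^\bullet$ with $a-t\in T^\bullet$ and $\varphi(t)=\lambda$.
    \end{enumerate}
\end{prop}

\begin{proof}
    Take a transcendence basis of $\rr$ over $\qq$ consisting of positive numbers, and partition it into sets $Y_0,Y_1,\dots$ of cardinality $\cont$. We construct a chain of labeled semirings $\nn_0=T_0\subseteq T_1\subseteq\cdots$, each labeling extending the previous one, with $T_n\subseteq\qq(Y_0\cup\dots\cup Y_{n-1})$. Given $T_n$, consider the following tasks:
    \begin{itemize}
        \item the pairs $(\lambda,m)\in X\times(M\setminus\{1\})$;
        \item the triples $(a,m,m')$ as in~(b) with $a\in T_n^\bullet$;
        \item only when we aim for~(d), the triples $(a,\lambda,\lambda')$ as in~(d) with $a\in T_n^\bullet$.
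    \end{itemize}
    There are at most $\cont$ tasks. Well-order them and assign to them distinct elements of $Y_n$. Starting from $T_n$, carry out the tasks by transfinite recursion, taking unions at limit stages. For a task of the first, second, or third kind, apply part~(1), (3), or~(2) of Lemma~\ref{lem:extension}, respectively. As $t$, use the assigned element of $Y_n$; for a task of the third kind, first multiply it by a positive rational number to make it smaller than $a$. The semiring reached so far lies in the field generated by the previously used members of the transcendence basis, so $t$ is transcendental over it. Let $T_{n+1}$ be the result, and set $T\coloneqq\bigcup_nT_n$. Properties~(a) and~(b) hold by construction, and $T$ is countable if $M$ and $X$ are.

    If there are no tasks of the third kind, then each step enlarges the additive basis, and the union of these bases is a basis of $(T,+)$. This gives~(c).

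    Suppose instead that $X$ is closed under both operations and that we aim for~(d). Each adjoined generator $t$, $a/t$, or $a-t$ has $\varphi$-value in $X$, by induction: these values are of the form $\lambda$, $1$, $\varphi(a)$, or $\lambda'$. At each stage, a nonzero element is a nonempty sum of products of such generators and $1$, so its $\varphi$-value is in $X$ too. Together with~(a), this gives $\varphi(T^\bullet)=X$. The tasks of the third kind give the rest of~(d).
\end{proof}

\begin{proof}[Proof of the Main Theorem]
    Let $T$ be as in either version of Proposition~\ref{prop:saturate}, let $\Lambda_0$ be a unital subring of $\Lambda$, and set $S\coloneqq T\cap\varphi^{-1}(\Lambda_0)$. This is a positive semiring.
    \smallskip

    \noindent\textsc{Claim.} The restriction $\theta\colon S^\bullet\to M$ is a transfer homomorphism.
    \smallskip

    \noindent\textsc{Proof of Claim.} It is surjective by~(a) with $\lambda=1$. The only element of $S^\bullet$ sent to $1$ is $1$, and every unit is sent to $1$ because $M$ is reduced. This proves~(T1). Suppose that $a\in S^\bullet$ and $\theta(a)=mm'$. If $m$ or $m'$ is $1$, then the trivial factorization of $a$ is a lift. Otherwise take $t$ as in~(b). Since $\varphi(t)=1$ and $\varphi(a/t)=\varphi(a)$, both $t$ and $a/t$ belong to $S$. Their images under $\theta$ are $m$ and $m'$, which proves~(T2).
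    \smallskip

    It remains to choose $\Lambda$, $\Lambda_0$, and $X$ in each case.
    \smallskip

    (1) and (2). Let $\Lambda\coloneqq\zz\times G$ with the product $(n,g)(n',g')\coloneqq(nn',ng'+n'g)$. Set $\Lambda_0\coloneqq\zz\times\{0\}$ and $X\coloneqq\{1\}\times G$, and take $T$ satisfying~(c), with basis $\mathcal B$. If $G$ is trivial, then $S=T$, and we obtain~(1).

    In general, let $\chi\colon T-T\to G$ be the second coordinate of $\varphi$. Then $S=T\cap\ker\chi$, so $(S,+)$ is Krull by means of its inclusion in $T\cong\nn_0^{(\mathcal B)}$. By~(a) and~(c), each element of $G$ is the $\chi$-value of infinitely many members of $\mathcal B$. Given $v\in T$, choose distinct $\beta,\beta'\in\mathcal B$ with $\chi(\beta)=\chi(\beta')=-\chi(v)$. Then $v+\beta$ and $v+\beta'$ belong to $S$, and their coordinatewise minimum is $v$. So the inclusion is a divisor theory. If also $v'\in T$ and $\chi(v')=\chi(v)$, then $v-v'=(v+\beta)-(v'+\beta)\in S-S$. Hence $S-S=\ker\chi$, and $\chi$ identifies the class group with $G$. This proves~(2).
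    \smallskip

    (3) and (4). Suppose that $X$ contains $1$, does not contain $0$, and is closed under both operations. Take $T$ satisfying~(d), and take $\Lambda_0\coloneqq\Lambda$, so that $S=T$. Property~(d) says that $\varphi$ is a transfer homomorphism from $(S,+)$ onto the reduced additive monoid $X\cup\{0\}$. For~(3), we use $\Lambda\coloneqq\Sigma-\Sigma$ and $X\coloneqq\Sigma^\bullet$.

    For~(4), we may assume by~(3) that $A$ is nontrivial. Fix $\alpha_0\in A\setminus\{0\}$ and a homomorphism $\ell\colon\gp(A)\to\zz$ that is positive on $A\setminus\{0\}$. The rule $\alpha*\alpha'\coloneqq\ell(\alpha)\ell(\alpha')\alpha_0$ defines a commutative, associative, and bilinear product on $\gp(A)$. Adjoining an identity gives the ring $\Lambda\coloneqq\zz\times\gp(A)$ with
    \[
        (n,\alpha)(n',\alpha')\coloneqq(nn',\ n\alpha'+n'\alpha+\alpha*\alpha').
    \]
    The subset $\nn_0\times A$ is closed under both operations, and a sum or product of two of its nonzero elements is nonzero because $\ell$ is positive on $A\setminus\{0\}$. We take $X\coloneqq(\nn_0\times A)\setminus\{0\}$.
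\end{proof}

\begin{corollary}\label{cor:hf}
    There is a countable positive semiring $S\ne\nn_0$ such that $(S,+)$ is factorial and $S^\bullet$ is half-factorial. In particular, Question~\ref{ques:mixed} has a negative answer.
\end{corollary}

\begin{proof}
    Apply part~(1) of the Main Theorem with $M=(\nn_0,+)$, which is both Krull and half-factorial. The semiring constructed above contains transcendental numbers.
\end{proof}

\begin{corollary}\label{cor:elasticity}
    For all $\rho_+,\rho_\times\in[1,\infty]$, there is a countable positive semiring whose additive and multiplicative monoids are atomic with elasticities $\rho_+$ and $\rho_\times$, respectively.
\end{corollary}

\begin{proof}
    Set $A_1\coloneqq\nn_0$. For $\rho>1$, choose coprime pairs $2\le m_i<n_i$, for $i\in\nn$, with $\sup_in_i/m_i=\rho$, and set $A_\rho\coloneqq\bigoplus_i(\nn_0m_i+\nn_0n_i)$. The $i$-th summand has elasticity $n_i/m_i$, so both $A_\rho$ and $\nn_0\times A_\rho$ have elasticity $\rho$. Apply part~(4) of the Main Theorem with $A=A_{\rho_+}$ and $M=A_{\rho_\times}$.
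\end{proof}

\section{Divisors of elements close to an integer}
\label{sec:concentration}

In Section~\ref{sec:construction}, an element such as $N+x$, with $N$ a large integer, could be split into two new factors bearing no resemblance to integers. We now show that finite generation prevents this. Throughout this section and the next, $S=\nn_0[s_1,\dots,s_n]$ with $s_1,\dots,s_n>0$, the monoid $(S,+)$ is Krull, and we use the notation of Section~\ref{subsec:coordinates}. Inequalities between elements of $S$ refer to the usual order of $\rr$.

A \emph{monomial} is a product of generators $s_i$, the empty product included. Each element of $S^\bullet$ is a sum of monomials. A \emph{quasi-unit} is an element of $S^\bullet$ that divides a positive integer in $S^\bullet$. Units are quasi-units, and so are products and divisors of quasi-units. We call $b\in S^\bullet$ \emph{primitive} if every quasi-unit that divides $b$ is a unit. Observe that
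\begin{equation}\label{eq:ray}
    \text{every summand of a quasi-unit $q$ is a rational multiple of $q$.}
\end{equation}
Indeed, if $qq'\in\nn$ with $q'\in S$ and $w$ is a summand of $q$, then $wq'$ is a summand of an integer. So $wq'\in\nn_0$ by~(F1) and Lemma~\ref{lem:face}.

Fix a finite set $E\subseteq P$ containing $\supp1$, and a finite set $\Gamma$ of nonzero generators of the additive monoid $S_E$.

\begin{lemma}\label{lem:gap}
    There is $\kappa\in(0,1]$ such that $s\ge\kappa$ for every nonzero $s\in S_E$, and $\delta(\mu)\ge\kappa\mu$ for every irrational monomial $\mu\in S_E$.
\end{lemma}

\begin{proof}
    The first assertion holds for any $\kappa\le\min\Gamma$. Let $\mu\in S_E$ be an irrational monomial. If $\mu$ is a quasi-unit, then by~\eqref{eq:ray} it is a rational multiple of some irrational $w\in\Gamma$. So $\delta(\mu)/\mu=\delta(w)/w$ is one of finitely many positive numbers.

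    Otherwise $\mu\in s_iS\cap S_E$ for some generator $s_i$ that is not a quasi-unit. The group $W\coloneqq\{r\in R:\supp(s_ir)\subseteq E\}$ has finite rank, so the additive monoid $s_iS\cap S_E=s_i(S\cap W)$ is finitely generated by~(F3). It contains no positive integer, so $\delta$ is positive on its nonzero generators by Lemma~\ref{lem:face}. Hence $\delta(s)/s$ has a positive lower bound on the nonzero elements of this monoid. As there are finitely many $i$, the lemma follows.
\end{proof}

The next lemma rests on an elementary fact from probability: if a sum of independent random variables nearly always takes one value, then so does each of the variables.

\begin{lemma}\label{lem:concentration}
    Let $b\in S_E$ be primitive, and set $\eta\coloneqq\delta(b)/(\kappa b)$. Suppose that $b=b_1\cdots b_m$ for nonunits $b_1,\dots,b_m\in S^\bullet$ and that $(m+1)\eta\le1/2$. Then we can write $b_i=d_i+e_i$ with $d_i,e_i\in S^\bullet$ so that the following statements hold, where $\varepsilon_i\coloneqq e_i/b_i$.
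    \begin{enumerate}
        \item[(1)] $\varepsilon_i\le\eta$ for each $i$, and $\kappa\le b\,\varepsilon_1\cdots\varepsilon_m$.
        \item[(2)] $D\coloneqq d_1\cdots d_m$ is an integer with $b/2\le D\le b$, and for each $i$ the element $u_i\coloneqq e_i\prod_{j\ne i}d_j$ satisfies $\delta(u_i)\ge\kappa u_i$.
    \end{enumerate}
\end{lemma}

\begin{proof}
    Write each $b_i$ as a sum of monomials. For a coset $C$ of $\qq_{>0}$ in the multiplicative group $\rr_{>0}$, let $b_{i,C}$ be the sum of those monomials in this expression that lie in $C$. Let $d_i$ be a largest one among the $b_{i,C}$, and let $e_i$ be the sum of the others. Expanding the product gives
    \begin{equation}\label{eq:expansion}
        b=\sum_{C_1,\dots,C_m}b_{1,C_1}\cdots b_{m,C_m}.
    \end{equation}
    Each term is a sum of monomials from the coset $C_1\cdots C_m$, and these monomials belong to $S_E$ by~(F1). By Lemma~\ref{lem:gap}, every irrational term $u$ satisfies $\delta(u)\ge\kappa u$. The irrational terms therefore add up to at most $\delta(b)/\kappa=\eta b$, and the rational terms add up to at least $(1-\eta)b$.

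    Fix $i$. Once the cosets $C_j$ with $j\ne i$ are chosen, exactly one $C_i$ makes $C_1\cdots C_m$ equal to $\qq_{>0}$. So the rational terms add up to at most $d_i\prod_{j\ne i}b_j=(1-\varepsilon_i)b$, and we obtain $\varepsilon_i\le\eta$.

    Some term of~\eqref{eq:expansion} is a positive rational number, hence a positive integer. If $e_i=0$, then $b_i$ divides this term, so $b_i$ is a quasi-unit. This is impossible because $b$ is primitive and $b_i$ is a nonunit. Thus $e_1\cdots e_m$ is a nonzero summand of $b$, and Lemma~\ref{lem:gap} gives $\kappa\le e_1\cdots e_m=b\,\varepsilon_1\cdots\varepsilon_m$. This proves~(1).

    The element $D$ is a term of~\eqref{eq:expansion}, and $D\ge(1-m\eta)b\ge b/2>\eta b$. So $D$ is rational, hence an integer. Each $u_i$ is a sum of terms whose cosets differ from those of $D$ in the $i$-th place only. These terms are irrational, which gives~(2).
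\end{proof}

For transcendental elements we will need a second-order estimate, which requires a well-chosen element $x$.

\begin{lemma}\label{lem:minimal}
    If $S$ contains a transcendental number, then it contains a transcendental number $x$ such that $S_F\subseteq\qq+\qq x$ for $F\coloneqq\supp(1+x)$.
\end{lemma}

\begin{proof}
    Choose a transcendental $x\in S$ for which $F=\supp(1+x)$ is minimal under inclusion, and let $w\in S_F$ be irrational. By Lemma~\ref{lem:face}, the set $\supp w\setminus\supp1$ is nonempty, and it is contained in $\supp x$. Let $r>0$ be the minimum of $\partial_\rho(x)/\partial_\rho(w)$ over this set. For suitable $k,k'\in\nn$, the element $w^*\coloneqq k(x-rw)+k'$ belongs to $S$, and $\supp(1+w^*)$ is a proper subset of $F$. By minimality, $w^*$ is algebraic, and therefore $w$ is transcendental.

    We have shown that every irrational element of $S_F$ is transcendental. As $w^*\in S_F$ is algebraic, it is rational. Hence $w\in\qq+\qq x$.
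\end{proof}

\begin{lemma}\label{lem:second-order}
    Let $x$ and $F$ be as in Lemma~\ref{lem:minimal}, and suppose that $x\in S_E$. There is a constant $K$, independent of $b$ and of its factorization, such that in the situation of Lemma~\ref{lem:concentration}
    \[
        \varepsilon_i\varepsilon_j\le K\,\frac{\delta_F(b)}{b}\qquad\text{whenever }i\ne j.
    \]
\end{lemma}

\begin{proof}
    Set $\gamma\coloneqq\kappa/(|\Gamma|\max_{w\in\Gamma}\delta(w))\in(0,1]$. The elements $u_i$, $u_j$, and $u_iu_j/D$ are terms in the expansion of $\prod_l(d_l+e_l)$, so they are summands of $b$. Write $u_i=\sum_{w\in\Gamma}n_ww$ and $u_j=\sum_{w\in\Gamma}n'_ww$ with $n_w,n'_w\in\nn_0$. Since $\delta(u_i)\ge\kappa u_i$, some $w\in\Gamma$ satisfies $n_w\delta(w)\ge\kappa u_i/|\Gamma|$. This $w$ is irrational, and $n_w\ge\gamma u_i$. Likewise, there is an irrational $w'\in\Gamma$ with $n'_{w'}\ge\gamma u_j$.

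    Because $x$ is transcendental, $w$, $w'$, and $ww'$ cannot all belong to $\qq+\qq x$. So $\delta_F$ is at least $1$ on one of them. If $\delta_F(w)\ge1$, then $\delta_F(b)\ge\delta_F(u_i)\ge\gamma u_i\ge\gamma u_iu_j/b$, and the case $\delta_F(w')\ge1$ is symmetric. If $\delta_F(ww')\ge1$, then, as $D$ is an integer,
    \[
        \delta_F(b)\ge\delta_F(u_iu_j/D)=\frac{\delta_F(u_iu_j)}{D}\ge\frac{n_wn'_{w'}}{D}\ge\frac{\gamma^2u_iu_j}{b}.
    \]
    In all cases $\delta_F(b)\ge\gamma^2u_iu_j/b$. Finally, $u_i=De_i/d_i\ge b\varepsilon_i/2$, and similarly $u_j\ge b\varepsilon_j/2$. We can therefore take $K\coloneqq4/\gamma^2$.
\end{proof}

\section{Finitely generated positive semirings}
\label{sec:fg}

To apply the estimates of Section~\ref{sec:concentration}, we need a supply of primitive elements.

\begin{lemma}\label{lem:primitive}
    Let $x\in S$ be irrational, and let $B=\sum_{j=0}^dB_jy^j\in\nn_0[y]$ have degree $d\ge1$ and constant term $1$. If $x$ is algebraic, assume that $x$ has a conjugate $x'$ such that $x'/x$ is not a quotient of two complex roots of $B$. Then there is $h\in\nn$ such that $N^dB(hx/N)$ is primitive for every $N\in\nn$ with $N\equiv1\pmod h$.
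\end{lemma}

\begin{proof}
    Consider the binary forms
    \[
        f_\rho(U,V)\coloneqq\sum_{j=0}^dB_j\,\partial_\rho(x^j)\,U^{d-j}V^j\in\zz[U,V]\qquad(\rho\in P).
    \]
    Suppose that they have a common zero $(u,v)\in\cc^2\setminus\{(0,0)\}$. Since $\partial$ remains injective after tensoring with $\cc$, we get $\sum_jx^j\otimes B_ju^{d-j}v^j=0$ in $\zz[x]\otimes\cc$. If $x$ is transcendental, this forces $u=v=0$. If $x$ is algebraic, then $\sum_jB_ju^{d-j}(v\xi)^j=0$ for each conjugate $\xi$ of $x$. It follows that $uv\ne0$ and that $vx/u$ and $vx'/u$ are roots of $B$, contrary to our assumption.

    So there is no such zero. By the Nullstellensatz, there are $\Delta,e\in\nn$ such that $\Delta U^e$ and $\Delta V^e$ belong to the ideal of $\zz[U,V]$ generated by the $f_\rho$. Choose a multiple $h\in\nn$ of $\Delta$ that is divisible in $S^\bullet$ by every $s_i$ that is a quasi-unit. For $N\equiv1\pmod h$, the element $b\coloneqq N^dB(hx/N)\in S^\bullet$ satisfies $b\in1+hR$ and $\partial_\rho(b)=f_\rho(N,h)$.

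    Let $q$ be a quasi-unit that divides $b$. By~(F3), the group $R\cap\qq q$ is cyclic; let $\mu$ be its positive generator. Then $\mu\in S$ by~(F2), and $\mu$ is a quasi-unit because it divides $q$. By~\eqref{eq:ray}, its only nonzero summand is $\mu$ itself, so $\mu$ is a monomial. Hence $q\in\nn\mu$ is a product of prime numbers and of generators $s_i$ that are quasi-units.

    Let $q_0$ be one of these factors. If $q_0$ is a prime number, then it divides each $f_\rho(N,h)$, and so it divides $\Delta$ because $\gcd(N,h)=1$. Thus in either case $q_0$ divides both $h$ and $b$ in $S^\bullet$. From $b\in1+hR$ we obtain $1/q_0\in R$, and then $h/q_0\in S$ and~(F2) give $1/q_0\in S$. So every such $q_0$ is a unit, and hence $q$ is a unit.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fg}]
    Suppose, towards a contradiction, that $S\ne\nn_0$ and that $S^\bullet$ is transfer Krull. In each of two cases, we will choose a finite set $E$, an irrational $x\in S$, and a polynomial $B$ of degree $d$ to which Lemma~\ref{lem:primitive} applies. With $h$ as in that lemma, we set
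    \[
        b\coloneqq N^dB(hx/N)\qquad\text{and}\qquad c\coloneqq N+hx,
    \]
    and let $N\to\infty$ through the integers congruent to $1$ modulo $h$. All implied constants are independent of $N$. The element $b$ is primitive, and $N^d\le b=O(N^d)$. The element $c$ is irrational and has $1$ as a summand, so it is a nonunit by~\eqref{eq:ray}.
    \smallskip

    \noindent\textsc{Case 1:} Every element of $S$ is algebraic. Then $R$ lies in the number field $\qq(s_1,\dots,s_n)$ and so has finite rank. The union $E$ of the supports of the elements of $S$ is therefore finite, and there is $a\in S^\bullet$ with $\supp a=E$. Let $\omega$ be the number attached to $a$ by Lemma~\ref{lem:transfer}(2), and set $k\coloneqq2\omega+3$. By Lemma~\ref{lem:face}, there is an irrational $x\in S$. Choose a conjugate $x'\ne x$ of $x$. For $C\in\nn$, consider
    \[
        B(y)\coloneqq(1-ky+Cy^2)(1+y)^k.
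    \]
    This polynomial has degree $k+2$, constant term $1$, and no linear term. For large $C$, all its coefficients are nonnegative, and its roots are $-1$ and two nonreal numbers of absolute value $C^{-1/2}$. A quotient $\zeta\ne1$ of two of these roots satisfies either $|\zeta|=C^{\pm1/2}$ or $\zeta+\zeta^{-1}+2=k^2/C$. So we can fix $C$ large enough that $x'/x$ is not such a quotient, and Lemma~\ref{lem:primitive} applies.

    We have $b=gc^k$, where $g\coloneqq N^2-Nkhx+Ch^2x^2\in R$. Since $\supp a=E$, all coordinates of $N^2a-Nkhax$ are nonnegative for large $N$. Thus $ag\in S^\bullet$ and $ab\in c^kS^\bullet$. By Lemma~\ref{lem:transfer}(2), the element $b$ is a product of $m\coloneqq k-\omega$ nonunits. Note that $2m=k+3$.

    On the other hand, $\delta(b)=O(N^k)$ because $\delta(1)=0$ and $B$ has no linear term. Hence $\eta=O(N^{-2})$ in Lemma~\ref{lem:concentration}, and for large $N$ part~(1) of that lemma gives
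    \[
        \kappa\le b\,\eta^m=O(N^{k+2-2m})=O(N^{-1}).
    \]
    This is a contradiction.
    \smallskip

    \noindent\textsc{Case 2:} $S$ contains a transcendental number. Take $x$ and $F$ as in Lemma~\ref{lem:minimal}, and set $E\coloneqq\supp(1+x+\dots+x^{14})$. With $C\coloneqq10^6$, set
    \[
        z(y)\coloneqq1+30y-345y^2+Cy^3+345Cy^4\qquad\text{and}\qquad B(y)\coloneqq z(y)(1+y)^{10}.
    \]
    Then $B$ has degree $14$, with $B_0=1$, $B_1=40$, and $B_2=45+300-345=0$. For $3\le j\le12$ we have $B_j\ge C-345\binom{10}{5}>0$, and clearly $B_{13},B_{14}>0$. Moreover,
    \begin{align*}
        z(y)^2={}&1+60y+210y^2+(2C-20700)y^3+(750C+119025)y^4\\
        &+20010Cy^5+(C^2-238050C)y^6+690C^2y^7+119025C^2y^8
    \end{align*}
    belongs to $\nn_0[y]$. Therefore $b^2=N^8z(hx/N)^2c^{20}\in c^{20}S^\bullet$. By Lemma~\ref{lem:transfer}(1), the element $b$ is a product of $10$ nonunits.

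    We have $b\in S_E$ and $\delta(b)=O(N^{13})$. So $\eta=O(N^{-1})$, and Lemma~\ref{lem:concentration} applies with $m=10$ for large $N$. Since $\delta_F(1)=\delta_F(x)=0$ and $B_2=0$, we also have $\delta_F(b)=O(N^{11})$. Lemma~\ref{lem:second-order} gives $\varepsilon_i\varepsilon_j=O(N^{-3})$ for $i\ne j$. Grouping the ten indices into five pairs, we obtain
    \[
        \kappa\le b\,\varepsilon_1\cdots\varepsilon_{10}=O(N^{14-15})=O(N^{-1}),
    \]
    which is again a contradiction.
\end{proof}

\section{The scope of the hypotheses}
\label{sec:hypotheses}

The conditions on $M$ in part~(1) of the Main Theorem are necessary. Indeed, a homomorphic image of $S^\bullet$ has cardinality at most $\cont$, and if $(S,+)$ is free, then $2$ is a nonunit of $S^\bullet$ by Lemma~\ref{lem:face}. So part~(1) describes exactly the reduced transfer images of multiplicative monoids of additively factorial positive semirings.

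\subsection{The pairs of properties that force $S=\nn_0$}

Corollary~\ref{cor:hf} has a counterpart with the two operations exchanged. We obtain it from the semiring of~\cite[Theorem~5.5]{GGHL26} by evaluating at a negative number instead of a positive one, which removes the class group of order two found in~\cite[Proposition~6.2]{BGKP26}.

\begin{example}\label{ex:mirror}
    Fix a transcendental number $t<-1$, and let $S$ consist of $0$ and the numbers $f(t)$ such that $f\in\zz[y,y^{-1}]$ is positive at both $1$ and $t$. This is a positive semiring other than $\nn_0$.

    Every prime of $\zz[y,y^{-1}]$ that does not vanish at $1$ can be made positive at both points by multiplying it by $\pm1$ or $\pm y$. Choose one such representative from each class of associates. A Laurent polynomial that is positive at $1$ is uniquely a product of these representatives and a power $y^k$, and it is positive at $t$ precisely when $k$ is even. Hence $S^\bullet$ is factorial.

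    If $f(t)\in S^\bullet$ and $f(1)=n+n'$ with $n,n'\in\nn$, then for large $k$ both $ny^{-2k}$ and $f-ny^{-2k}$ are positive at $1$ and $t$. So $f(t)\mapsto f(1)$ is a transfer homomorphism from $(S,+)$ onto $\nn_0$, and $(S,+)$ is half-factorial.
\end{example}

\begin{corollary}\label{cor:table}
    Let each of $\mathsf P$ and $\mathsf Q$ be one of the properties factorial, Krull, half-factorial, and transfer Krull. Then $\nn_0$ is the only positive semiring whose additive monoid has $\mathsf P$ and whose multiplicative monoid has $\mathsf Q$ if and only if each of $\mathsf P$ and $\mathsf Q$ is either factorial or Krull.
\end{corollary}

\begin{proof}
    Factorial monoids have all four properties, and half-factorial monoids are transfer Krull. If $\mathsf P$ and $\mathsf Q$ both imply the Krull property, then the Main Theorem of~\cite{BGKP26} applies. Otherwise, Corollary~\ref{cor:hf} or Example~\ref{ex:mirror} provides a semiring other than $\nn_0$.
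\end{proof}

\subsection{The additive monoid}

Some hypothesis on $A$ is needed in part~(4) of the Main Theorem.

\begin{example}\label{ex:obstruction}
    Let $A$ be the additive monoid generated by the reciprocals of the primes. If $q=\sum_pc_p/p<1$ with $c_p\in\nn_0$, then each $c_p$ is less than $p$ and is determined modulo $p$ by $q$. So this representation is unique. Consequently, an element of $\nn_0\times A$ that is a sum of arbitrarily many nonzero elements has second coordinate at least $1$.

    Suppose that $\varphi\colon(S,+)\to\nn_0\times A$ is a transfer homomorphism for some positive semiring $S$, and take $s\in S$ with $\varphi(s)=(0,1)$. For each prime $p$, we can write $s=t_1+\dots+t_p$ with $t_i\in S^\bullet$. Then $s^2=t_1s+\dots+t_ps$, and each $t_is$ is a sum of arbitrarily many nonzero elements because $s$ is. The second coordinate of $\varphi(s^2)$ is thus at least $p$ for every prime $p$, which is absurd.
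\end{example}

\subsection{Finite generation}

The semirings constructed in Section~\ref{sec:construction} have infinite transcendence degree over $\qq$, while Theorem~\ref{thm:fg} needs finitely many generators. Our methods do not decide the intermediate cases, the first of which is the following.

\begin{question}
    Is there a positive semiring $S\ne\nn_0$ consisting of algebraic numbers such that $(S,+)$ is Krull and $S^\bullet$ is transfer Krull?
\end{question}

\end{document}
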